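# Scattering Matrix Theory for Nonlinear Transport at All Frequencies: Stability and Convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the gauge invariant, current conserving scattering theory of a coherent conductor with wide-band contacts. Hartree screening is kept fully nonlocal and time dependent. We prove that a biased conductor has no growing mode and no static switching threshold as long as $e\Delta V\tau\le\hbar/2$, where $\Delta V$ is the DC bias and $\tau$ the largest Wigner–Smith delay time. The bound holds for any Coulomb strength, sample size, temperature, magnetic field and number of contacts. An example shows that $1/2$ cannot be replaced by $9/2$. Under a connectivity condition, the expansion in characteristic potentials around such a state can then be solved at every order and every frequency. It converges for all voltage waveforms below an explicit amplitude.

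## I. Introduction

The nonlinear and the AC currents of a mesoscopic conductor depend on how its internal potential follows the applied voltages. Büttiker and co-workers showed that this potential must be found self-consistently if the theory is to conserve current and be gauge invariant [1]. They expressed it through characteristic potentials and obtained the emittance and the second order DC conductance.

Ma, Wang and Guo [2] extended this scattering theory to every order in a DC bias. Their treatment expands around equilibrium, stops at first order in frequency, and uses Thomas–Fermi screening in its explicit equations. They anticipated an extension to all frequencies, in parallel with their response theory [3].

Several extensions now exist. They cover photon-assisted transport [4], large voltages at low frequency [5], and self-consistent Floquet and time-domain numerical schemes [6,7]. These works supply equations and algorithms, but no general guarantee that the equations are solvable or that the voltage series converges. On the rigorous side, Cornean and Marcelli [8] proved relaxation to a self-consistent Landauer–Büttiker state for static reservoirs, provided that the interaction is weak.

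Solvability is a physical issue. Each order of the expansion requires the inverse of the dielectric matrix at a sum of driving frequencies. In the Thomas–Fermi approximation the screening term is positive, so the inverse always exists. With the true nonequilibrium Lindhard function it can fail to exist, and the conductor then switches or oscillates. Bistable tunneling diodes are the familiar case [9]. One expects $\hbar/\tau$ to set the voltage scale of nonlinear effects, but we know of no general lower bound on the bias needed for an instability.

Here we prove such a bound. No instability occurs when
$$e\,\Delta V\,\tau\le \hbar/2 ,\tag{1}$$
whatever the strength of the repulsion. We use this to extend the theory of Ref. [2] to all frequencies and to current-carrying states, and we prove that the resulting series converges.

Section II sets up the equations for the characteristic potentials. Section III proves stability and convergence and treats two resonant structures. Section IV summarizes the results and their limits.

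## II. Theoretical Formalism

We use units in which the carrier charge, $\hbar$ and $k_B$ equal one. The conductor has $N$ orbitals and an arbitrary Hermitian Hamiltonian $h$. Terminal $\alpha$ has $M_\alpha$ channels, coupled through an energy independent $N\times M_\alpha$ matrix $W_\alpha$. A gate has $M_\alpha=0$. We write $W=(W_1,W_2,\dots)$, $\Gamma_\alpha=W_\alpha W_\alpha^\dagger$ and $\Gamma=WW^\dagger$. All reservoirs have the same Fermi function $f$, with temperature $T\ge0$ and Fermi energy zero, shifted by their voltages $V_\alpha(t)$.

The internal potential $U(t)$ is a vector, which we also regard as a diagonal matrix. Let $Z(t,t')$ be the propagator of $H(t)=h+U(t)-i\Gamma/2$. We use the standard wide-band scattering description [10]. A wave incident from contact $\alpha$ has the amplitude
$$\psi_\alpha(E,t)=-i\int_0^\infty d\sigma\,Z(t,t-\sigma)W_\alpha\exp\Big(i\int_{t-\sigma}^t[E+V_\alpha(t')]\,dt'\Big)\tag{2}$$
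inside the conductor. It obeys
$$[\,i\partial_t+E+V_\alpha(t)-H(t)\,]\,\psi_\alpha=W_\alpha .\tag{3}$$
The dynamic scattering matrix is $S_{\alpha\beta}=\delta_{\alpha\beta}-iW_\alpha^\dagger\psi_\beta$. The density matrix and the incoming particle currents are
$$\rho=\sum_\alpha\int\frac{dE}{2\pi}f\,\psi_\alpha\psi_\alpha^\dagger,\qquad j_\alpha=\int\frac{dE}{2\pi}f\,\Big[M_\alpha-\sum_\beta{\rm tr}\,S_{\alpha\beta}^\dagger S_{\alpha\beta}\Big].\tag{4}$$
With $D_\alpha=i\psi_\alpha W_\alpha^\dagger-iW_\alpha\psi_\alpha^\dagger$, these equations give
$$j_\alpha=\int\frac{dE}{2\pi}f\,{\rm tr}D_\alpha-{\rm tr}\,\Gamma_\alpha\rho,\qquad \dot\rho=-i(H\rho-\rho H^\dagger)+\sum_\alpha\int\frac{dE}{2\pi}fD_\alpha .\tag{5}$$
Convergence of the integrals is checked in Sec. III B.

Let $n={\rm diag}\,\rho$, and let $n_+$ be the background charge. The Poisson equation fixes the potential and the electrode charges $q_\alpha$:
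$$U=K(n-n_+)+\sum_\alpha g_\alpha V_\alpha,\qquad q_\alpha=\sum_\beta C_{\alpha\beta}V_\beta-g_\alpha\cdot(n-n_+).\tag{6}$$
Here $K$ is the Coulomb matrix with all electrodes grounded. We assume only that it is real, symmetric and positive semidefinite. The vectors $g_\alpha\ge0$ solve the Laplace equation and satisfy $\sum_\alpha g_\alpha=1$. The rows and columns of the capacitance matrix $C$ sum to zero.

The total current, including the Shockley–Ramo displacement term, is $I_\alpha=j_\alpha+\dot q_\alpha$. Equation (5) gives $\sum_\alpha j_\alpha={\rm tr}\,\dot\rho$, so $\sum_\alpha I_\alpha=0$ at every instant. Adding one function of time to $U$ and to all $V_\alpha$ preserves Eq. (6) and leaves $\psi_\alpha$ and $q_\alpha$ unchanged. The theory is therefore gauge invariant.

Now take a stationary solution $U^0,V_\alpha^0,n^0$ without bound states, so that all eigenvalues of $H$ lie in the lower half plane. Let $\Delta V$ be the largest voltage difference between two contacts, gates excluded. Define
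$$G^r=(E-H)^{-1},\quad G^a=(E-H^\dagger)^{-1},\quad A_\alpha=G^r\Gamma_\alpha G^a,\quad f_\alpha(E)=f(E-V^0_\alpha).$$
The spectral function $A=\sum_\alpha A_\alpha=i(G^r-G^a)$ satisfies $\int A\,dE/2\pi=1$. The stationary scattering matrix $S=1-iW^\dagger G^rW$ is unitary, and
$$S\,W^\dagger G^a=W^\dagger G^r,\qquad G^rW\,S^\dagger=G^aW.\tag{7}$$
The Wigner–Smith matrix [11] is $-iS^\dagger S'=W^\dagger G^aG^rW$. The largest delay time of the biased conductor is thus, in operator norm,
$$\tau=\max_E\|S'(E)\|=\max_E\|A(E)\| .\tag{8}$$

Next set $V_\alpha=V_\alpha^0+v_\alpha(t)$ and $U=U^0+w(t)$. To generate order $k$, apply signals $\lambda_le^{-i\omega_lt}$ to terminals $\beta_l$, with $l=1,\dots,k$. For $J\subset\{1,\dots,k\}$ put $\omega_J=\sum_{l\in J}\omega_l$. A subscript $J$ denotes the coefficient of $e^{-i\omega_Jt}\prod_{l\in J}\lambda_l$. The coefficient $u_J$ of $w$ is a frequency dependent characteristic potential, as introduced in Ref. [3].

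Let $\delta_J^\alpha$ equal one if $J=\{l\}$ with $\beta_l=\alpha$, and zero otherwise. For complex signals, $\psi^\dagger$ is continued analytically as $\tilde\psi[w,v]=\psi[\bar w,\bar v]^\dagger$, and likewise $H^\dagger$. Starting from $\psi_{\alpha,\emptyset}=G^r(E+V_\alpha^0)W_\alpha$, Eq. (3) yields
$$\begin{aligned}\psi_{\alpha,J}&=G^r(E+V_\alpha^0+\omega_J)\sum_{\emptyset\ne J'\subset J}(u_{J'}-\delta^\alpha_{J'})\,\psi_{\alpha,J\setminus J'},\\ \tilde\psi_{\alpha,J}&=\sum_{\emptyset\ne J'\subset J}\tilde\psi_{\alpha,J\setminus J'}\,(u_{J'}-\delta^\alpha_{J'})\;G^a(E+V_\alpha^0-\omega_J),\\ \rho_J&=\sum_\alpha\int\frac{dE}{2\pi}f\sum_{J'\subset J}\psi_{\alpha,J'}\tilde\psi_{\alpha,J\setminus J'} .\end{aligned}\tag{9}$$

The terms of $n_J$ that contain $u_J$ itself add up to $-\Pi(\omega_J)u_J$. Here $\Pi$ is the nonequilibrium Lindhard matrix. With $X={\rm diag}\,x$, it is
$$\Pi(z)x=-{\rm diag}\sum_\alpha\int\frac{dE}{2\pi}f_\alpha(E)\big[G^r(E+z)XA_\alpha(E)+A_\alpha(E)XG^a(E-z)\big].\tag{10}$$
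Since $G^r(E)=-i\int_0^\infty e^{i(E-H)\sigma}d\sigma$, the matrix $\Pi$ is the transform of a causal, exponentially decaying kernel. It is analytic for ${\rm Im}\,z\ge0$ and tends to zero at infinity there.

Let $n_J^{\rm src}$ be $n_J$ evaluated with $u_J=0$. It involves lower orders only. Equation (6) becomes
$$\varepsilon(\omega_J)\,u_J=Kn_J^{\rm src}+\sum_\alpha g_\alpha\delta_J^\alpha,\qquad \varepsilon(z)=1+K\Pi(z).\tag{11}$$
For $J=\{1,\dots,k\}$, the conductance of order $k$ follows from Eqs. (5) and (6):
$$k!\,G_{\alpha\beta_1\dots\beta_k}(\omega_1,\dots,\omega_k)=\int\frac{dE}{2\pi}f\,{\rm tr}D_{\alpha,J}-{\rm tr}\,\Gamma_\alpha\rho_J+i\omega_J\Big(g_\alpha\cdot n_J-\sum_\beta C_{\alpha\beta}\delta_J^\beta\Big).\tag{12}$$
By current conservation and gauge invariance, its sum over any one index vanishes.

Equations (9)–(12) replace the static Thomas–Fermi hierarchy of Ref. [2]. Up to this point they are formal. It remains to invert $\varepsilon$ and to sum the series.

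## III. Applications

We first treat the linear dynamic response, which decides stability. We then treat all nonlinear orders, and finally two examples.

### A. Linear Dynamic Response and Stability

A self-sustained mode $xe^{-izt}$ is a solution of $\varepsilon(z)x=0$ with $x\ne0$. For such a mode put $y=\Pi(z)x$. Then $x=-Ky$, and so
$$\chi(z)\equiv x^\dagger\Pi(z)x=-y^\dagger Ky<0.\tag{13}$$
We can therefore exclude modes for all $K$ at once by showing that $\chi$ avoids the negative real axis. This is the strategy of the Nyquist–Penrose criterion [12].

Assume Eq. (1). Choose the unit of energy so that $\tau=1/2$, and its zero so that all contact voltages lie in $[-\frac12,\frac12]$. Fix any $x\neq0$ and define
$$\hat X(E',E)=\frac1{2\pi}W^\dagger G^a(E')XG^r(E)W .$$
Its blocks $\hat X_{\beta\alpha}$ are the matrix elements of $X$ between scattering states. We write $|\cdot|$ for the Hilbert–Schmidt norm. Inserting the spectral representations of $G^{r,a}$ in Eq. (10) gives
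$$\chi(z)=\int\frac{\nu(\Omega)\,d\Omega}{\Omega-z},\qquad \nu(\Omega)=\sum_{\alpha\beta}\int dE\,[f_\alpha(E)-f_\beta(E+\Omega)]\,|\hat X_{\beta\alpha}(E+\Omega,E)|^2 .\tag{14}$$
Each term of $\nu$ is a convolution of an integrable function with a smooth rational one. Hence $\nu$ is integrable and has a bounded derivative, and ${\rm Im}\,\chi(\omega)=\pi\nu(\omega)$ for real $\omega$.

For $|\Omega|>1$ every occupation difference in Eq. (14) is zero or has the sign of $\Omega$. Population inversion is thus confined to $|\Omega|\le1$. We shall show that a short delay time prevents $\hat X$ from concentrating there.

**Bounds along a line.** For $0<s<1$ and $s'=1-s$, consider the line
$$E=E_0-sr,\qquad E'=E_0'+s'r,\qquad \phi(r)=\hat X(E',E),\qquad \mathcal N=\int|\phi(r)|^2dr .\tag{15}$$
Because $E$ and $E'$ move in opposite directions, the rational function $\phi$ has no poles in the closed lower half of the $r$ plane.

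Let $\Theta(r)$ be the map $Y\mapsto S(E')YS^\dagger(E)$. For real $r$ it is unitary, and $\|\Theta'\|\le s'\tau+s\tau=\tau$. It continues to a bounded analytic function in the upper half plane. By Eq. (7), $\Theta\phi=W^\dagger G^r(E')XG^a(E)W/2\pi$ is also analytic there.

These properties place $\phi$ in a model space. The next estimate is a matrix version of the reproducing kernel argument for Bernstein inequalities in such spaces [13]. Fix a real $r$ and put
$$O(r')=\Theta(r)^\dagger\Theta(r'),\qquad \kappa(r')=\frac{1-O(r')}{r'-r},\qquad \|\kappa(r')\|\le\tau .$$
Then
$$\int\kappa\phi\,dr'=-2\pi i\,\phi(r),\qquad \int\kappa^2\phi\,dr'=-2\pi i\,\phi'(r),\qquad\int\kappa\kappa^\dagger dr'=2\pi i\,O'(r)^\dagger .\tag{16}$$
To verify these, let the contour pass just above $r$. In the first two integrals, the terms containing $O\phi$ or $O^2\phi$ vanish on closing upward. The remaining term gives a residue on closing downward. In the third, write the numerator as $(1-O)+(1-O^\dagger)$ and close the two parts upward and downward respectively.

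The third integral has norm at most $2\pi\tau$. By the Schwarz inequality, $|\int\kappa F|^2\le2\pi\tau\int|F|^2$ for any square integrable $F$. Taking $F=\phi$ and $F=\kappa\phi$ gives $|\phi|^2\le\tau\mathcal N/2\pi$ and $|\phi'|^2\le\tau^3\mathcal N/2\pi$. With $\tau=1/2$ we obtain
$$|\phi(r)|^2\le\frac{\mathcal N}{4\pi},\qquad 2\,|\phi(r)|\,|\phi'(r)|\le\frac{\mathcal N}{4\pi}.\tag{17}$$

**Low frequencies.** For $0\le\omega\le1$ define
$$\chi_{\rm out}=\int_{|\Omega|>1}\frac{\nu(\Omega)}{\Omega-\omega}\,d\Omega,\qquad \chi_{\rm in}=\int_{-1}^1\frac{\nu(\Omega)-\nu(\omega)}{\Omega-\omega}\,d\Omega .$$
We claim that their sum is positive. We first take $T=0$.

Let $\mathcal R$ be the union of the quadrants $\{E<-\frac12,\,E'>\frac12\}$ and $\{E>\frac12,\,E'<-\frac12\}$. All contributions to $\chi_{\rm out}$ are nonnegative, and on $\mathcal R$ every occupation difference has modulus one. Therefore
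$$\chi_{\rm out}\ge P\equiv\iint_{\mathcal R}\frac{|\hat X(E',E)|^2}{|E'-E-\omega|}\,dE\,dE' .\tag{18}$$
The integral $P$ is finite, because its denominator vanishes at most at a corner of $\mathcal R$. It is also positive. Otherwise the rational function $\hat X$ would vanish identically, and integrating $A(E')XA(E)=0$ over both energies would give $X=0$.

To estimate $\chi_{\rm in}$, fix $s\in[\frac14,\frac34]$ and cover the plane with the parallel lines (15), taking
$$E_0=\tfrac12-a,\qquad E_0'=b-\tfrac12,\qquad a+b=L\equiv1+\omega .$$
On each line $E'-E=\omega+r$. Put $p_{\alpha\beta}(r)=|\phi_{\beta\alpha}(r)|^2$ and $m_{\alpha\beta}(r)=f_\alpha(E)-f_\beta(E')$. Then
$$\chi_{\rm in}=\int_{-L}^{2-L}dr\int da\sum_{\alpha\beta}\frac{m_{\alpha\beta}(r)p_{\alpha\beta}(r)-m_{\alpha\beta}(0)p_{\alpha\beta}(0)}{r}.\tag{19}$$

Each $m_{\alpha\beta}$ is nondecreasing in $r$ and takes the values $-1,0,1$. A term in Eq. (19) can therefore be negative only if $m_{\alpha\beta}(r)=m_{\alpha\beta}(0)\ne0$. Let $\ell$ be the length of the set of $r\in[-L,2-L]$ where this happens for some pair $\alpha\beta$.

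The value $m_{\alpha\beta}(0)=1$ requires $a,b>0$. The value $-1$ requires $a,b<1$, which again implies $a,b>0$. Thus $\ell=0$ unless $0<a<L$. Moreover, the Schwarz inequality over the blocks gives $\sum_{\alpha\beta}|p'_{\alpha\beta}|\le2|\phi||\phi'|$. By Eq. (17),
$$\chi_{\rm in}\ge-\frac1{4\pi}\int_0^L\ell\,\mathcal N\,da .\tag{20}$$

We now compare $\ell\mathcal N$ with the weight that the same line carries in $\mathcal R$. The line lies outside $\mathcal R$ on an $r$ interval of length
$$\ell_0=\max\Big(\frac as,\frac b{s'}\Big)+\max\Big(\frac{1-a}s,\frac{1-b}{s'}\Big).$$
For $0<a<L$ the two lengths satisfy
$$2L\ell+\ell_0\le12.\tag{21}$$
To prove this we may assume $a/s\ge b/s'$, by symmetry. Then $\ell_0=\max[1/s,\ a/s+(1-b)/s']$, where $1/s$ and $1/s'$ are at most 4. There are two cases.

- If $a\le1$, then $1-b\le2-L$, so $\ell_0\le4+4(2-L)$. Together with $\ell\le2$, this gives Eq. (21).
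- If $a>1$, the common value of $m_{\alpha\beta}(r)$ and $m_{\alpha\beta}(0)$ must be $+1$, which requires $r>-b/s'$. Put $d=L-b/s'=s(a/s-b/s')$, so that $0\le d\le L$. Then $\ell\le2-d$ and $\ell_0=\max(1/s,\ 1/s'+d/s)\le4+4d$. Hence $2L\ell+\ell_0\le4L+4+2d(2-L)\le12-2(2-L)^2$.

Let $\mathcal N_{\mathcal R}$ be the part of $\mathcal N$ that comes from $\mathcal R$. Equations (17) and (21), with $4\pi>12$, give
$$\mathcal N_{\mathcal R}\ge\Big(1-\frac{\ell_0}{12}\Big)\mathcal N\ge\frac{L\ell}{6}\,\mathcal N .\tag{22}$$
At fixed $a$, the map $(s,r)\mapsto(E,E')$ is one to one for $r\ne0$. Its Jacobian has modulus $|r|=|E'-E-\omega|$, which is exactly the denominator in Eq. (18). Consequently $\int_{1/4}^{3/4}\mathcal N_{\mathcal R}\,ds\le P$ for every $a$. Averaging Eq. (20) over $s$ now yields
$$\chi_{\rm in}\ge-\frac{2}{4\pi}\,\frac6L\int_0^Lda\int_{1/4}^{3/4}\mathcal N_{\mathcal R}\,ds\ge-\frac3\pi P .$$
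Adding Eq. (18), we arrive at
$$\chi_{\rm out}+\chi_{\rm in}\ge\Big(1-\frac3\pi\Big)P>0 .\tag{23}$$

At $T>0$, write $f(E)=\int d\xi\,[-f'(\xi)]\,\theta(\xi-E)$. Then $\nu$ is an average of zero temperature functions in which all Fermi levels are shifted by $\xi$ at fixed $H$. The shift changes neither $\Delta V$ nor $\tau$. Since $\chi_{\rm out}+\chi_{\rm in}$ is linear in $\nu$, it remains positive.

If $\chi(\omega)$ is real, then $\nu(\omega)=0$, and so $\chi(\omega)=\chi_{\rm out}+\chi_{\rm in}>0$. Negative frequencies follow by replacing $X$ with $X^\dagger$, which turns $\nu(\Omega)$ into $-\nu(-\Omega)$. At $\omega=0$ the subtracted term has zero principal value, so the sum equals ${\rm Re}\,\chi(0)$ whatever $\nu(0)$ is. We have shown that
$$\chi(\omega)\notin(-\infty,0]\quad(|\omega|\le1),\qquad {\rm Re}\,\chi(0)>0.\tag{24}$$

**Complex frequencies.** Let $\chi_\eta(z)=\chi(z)+\eta/(1-iz)$ with $\eta>0$. For real $|\omega|>1$ its imaginary part is nonzero. For $|\omega|\le1$ and small $\eta$ it avoids $(-\infty,0]$, by Eq. (24) and compactness.

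For any $\lambda>0$, the closed curve $\lambda+\chi_\eta(\omega)$ therefore does not wind around zero. So $\lambda+\chi_\eta$ has no zero in the upper half plane. By Hurwitz's theorem, neither does $\lambda+\chi$. Equation (13) is thus impossible for ${\rm Im}\,z>0$.

**High real frequencies.** For $|\omega|>1$ all terms of $\nu(\omega)$ have the same sign, and each occupation difference is nonzero on an interval. A mode then requires $\hat X(E+\omega,E)=0$ for all $E$. This would be an undamped plasmon that excites no electron-hole pairs. A simple connectivity condition excludes it.

Mark every orbital whose unit vector lies in the range of $W$. Whenever a marked orbital $i$ has exactly one unmarked neighbor $k$, meaning $h_{ik}\ne0$, mark $k$ too. Call the conductor *accessible* if this process marks all orbitals. The rule is known as graph infection or zero forcing [14]. A nearest-neighbor chain contacted at an end is accessible. So is a rectangular bar with independent channels on all sites of one end face, with any on-site disorder and magnetic field.

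An accessible conductor has no bound state for any $U$. Such a state would be annihilated by $W^\dagger$, and the marking rule would force it to vanish orbital by orbital.

Now suppose that $\hat X(E+\omega,E)\equiv0$. The spectra of $H$ and $H^\dagger-\omega$ are disjoint, so $X=(\omega-H^\dagger)Y+YH$ for some matrix $Y$. Then
$$0=2\pi\hat X(E+\omega,E)=W^\dagger YG^r(E)W-W^\dagger G^a(E+\omega)YW .$$
The two terms decay at infinity and have their poles in opposite half planes, so each vanishes. Hence $W^\dagger YA=AYW=0$ at all energies. Integration gives $W^\dagger Y=YW=0$, and therefore $X=\omega Y-[h+U^0,Y]$.

The rows and columns of $Y$ vanish on the initially marked orbitals. Suppose they vanish on all orbitals marked so far, and that $i$ marks $k$. For every unmarked $j$ we have $0=X_{ij}=-h_{ik}Y_{kj}$ and $0=X_{ji}=Y_{jk}h_{ki}$. So row and column $k$ vanish as well. By induction $Y=0$, which contradicts $X\ne0$.

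Restoring the energy unit, we have proved the following.

**Result 1.** *Consider a stationary state without bound states for which $\Delta V\tau\le1/2$. For every $K\ge0$ and $T\ge0$, the matrix $\varepsilon(z)$ is invertible for ${\rm Im}\,z>0$ and for real $|z|\le1/(2\tau)$. Moreover, ${\rm Re}\,x^\dagger\Pi(0)x>0$ for all $x\ne0$. If the conductor is accessible, $\varepsilon(z)$ is invertible in the whole closed upper half plane.*

At $T=0$ only delay times near the bias window matter. In the units of the proof, Eq. (22) uses the bound on $|\phi|$ only for $|r|\le8$. The bound on $|\phi'|$ is used only for $|r|\le2$, and $\|\kappa\|\le1/2$ holds automatically when $|r'-r|\ge4$. All the energies involved satisfy $|E|,|E'|\le8$. It therefore suffices that $\|S'(E)\|\le1/(2\Delta V)$ within $8\Delta V$ of the center of the bias window. The real frequency range in Result 1 then becomes $|z|\le\Delta V$.

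Result 1 also gives global uniqueness. For an accessible conductor, let $\tau_*$ be the supremum of $\tau$ over the convex set of potentials (6) with $n\in[0,1]^N$. If $\Delta V\tau_*\le1/2$, there is exactly one stationary solution.

Existence follows from Brouwer's theorem. If two solutions differ by $x\neq0$ in potential and by $y$ in density, then $x\cdot y=y\cdot Ky\ge0$. But $y$ is the average of $-\Pi(0)x$ along the segment joining them. The proof of Eq. (24) did not use self-consistency, so $x\cdot y<0$, a contradiction. In particular, $\Gamma\ge\gamma>0$ implies $\tau_*\le4/\gamma$, and the solution is then unique for $\Delta V\le\gamma/8$ at any interaction strength.

### B. Nonlinear Dynamic Conductance to All Orders

Assume that $\varepsilon(z)$ is invertible for ${\rm Im}\,z\ge0$. Equation (11) then determines every $u_J$. To sum the series we work with bounded functions of time, and $\|\cdot\|_\infty$ denotes the supremum over time and components. We first bound the density in terms of $\tau$ alone, and then use a contraction argument of the kind familiar for Volterra series [15].

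Let $Z_0(\sigma)=e^{-iH\sigma}$ for the stationary state. The function $A(E)$ is the Fourier transform of $Z_0(\sigma)$, extended to $\sigma<0$ by $Z_0(-\sigma)^\dagger$. Plancherel's theorem and $A^2\le\tau A$ give
$$\int_0^\infty|Z_0(\sigma)y|^2d\sigma\le\int\frac{dE}{2\pi}|Ay|^2\le\tau|y|^2 .$$
Following Datko [16], put $F(\sigma)=\int_\sigma^\infty|Z_0y|^2$. Applying the last inequality to the vector $Z_0(\sigma)y$ gives $F\le-\tau F'$, so $F(\sigma)\le\tau e^{-\sigma/\tau}|y|^2$. Since $|Z_0(\sigma)y|$ is nonincreasing, $\tau|Z_0(\sigma)y|^2\le F(\sigma-\tau)$ for $\sigma\ge\tau$. Hence $\|Z_0(\sigma)\|^2\le3e^{-\sigma/\tau}$ for all $\sigma\ge0$.

Now let $w$ and $v$ be complex, with $\|(w,v)\|_\infty<\delta\equiv1/(20\tau)$. The Dyson series gives
$$e^{2\delta\sigma}\|Z(t,t-\sigma)\|^2\le3e^{-[1/\tau-2(\sqrt3+1)\delta]\sigma}\le3e^{-2\sigma/(3\tau)}.\tag{25}$$
For a unit vector $y$, the vector $\zeta(\sigma)=Z(t,t-\sigma)^\dagger y$ satisfies $|W^\dagger\zeta|^2\le-\partial_\sigma|\zeta|^2+2\delta|\zeta|^2$. Applying Plancherel's theorem to Eq. (2) and integrating by parts, we find
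$$\sum_\alpha\int\frac{dE}{2\pi}|\psi_\alpha^\dagger y|^2\le\int_0^\infty e^{2\delta\sigma}|W^\dagger\zeta|^2d\sigma\le1+4\delta\int_0^\infty e^{2\delta\sigma}|\zeta|^2d\sigma<2 .$$
The same bound holds for the conjugate signals. Since $0\le f\le1$, the Schwarz inequality gives
$$\|n[w,v]\|_\infty\le2 .\tag{26}$$
The majorant behind Eq. (25) also controls the power series in $(w,v)$, so $n$ is analytic on this ball.

The matrix $D_\alpha$ is the Fourier transform of a function of $\sigma$ that tends to $\Gamma_\alpha$ from both sides of $\sigma=0$. By Eq. (25), this function and its derivative are square integrable, uniformly in $t$, $w$ and $v$. Hence $D_\alpha$ is absolutely integrable in $E$, with a uniform bound. By Eq. (5), $j_\alpha$ and $\dot n$ are also bounded and analytic on the ball.

We next use the Paley–Wiener theorem [17]. It states that if a causal integrable matrix kernel has a transform $\hat k$ with $\det[1+\hat k(z)]\ne0$ for ${\rm Im}\,z\ge0$, then $(1+\hat k)^{-1}-1$ is again the transform of such a kernel. Thus $\varepsilon^{-1}$ is a bounded causal operator.

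Let $R[w,v]$ collect the terms of $n$ of second and higher order. Equation (6) is equivalent to
$$w=u^{(1)}v+\varepsilon^{-1}K\,R[w,v],\tag{27}$$
where $u^{(1)}$ is the linear characteristic potential acting in the time domain. Define the operator norms
$$B=\|u^{(1)}\|,\qquad\Lambda=\|\varepsilon^{-1}K\| .$$
Both are finite linear response quantities, and gauge invariance gives $B\ge1$.

Cauchy's estimate and Eq. (26) bound the term of order $k$ in $n$ by $2(\|(w,v)\|_\infty/\delta)^k$. So $\|R\|_\infty\le4\|(w,v)\|_\infty^2/\delta^2$ on the ball of radius $\delta/2$. A second Cauchy estimate shows that $R$ has Lipschitz constant at most $16\varrho/\delta^2$ on a ball of radius $\varrho\le\delta/4$.

Choose $\varrho=\min[\delta/4,\ \delta^2/(32\Lambda)]$ and suppose that $\|v\|_\infty<v_0$, where
$$v_0=\frac{\varrho}{2B}=\frac1{160\,B\,\tau\,\max(1,\,160\Lambda\tau)} .\tag{28}$$
For $\|w\|_\infty\le\varrho$, the right side of Eq. (27) has norm at most $\varrho/2+\varrho/8$ and Lipschitz constant at most $1/2$. Iteration from $w=0$ therefore converges uniformly in $v$ to the only solution in this ball.

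Every iterate is analytic and causal in $v$, and real for real $v$. The limit inherits these properties. Its Taylor coefficients obey Eqs. (9)–(12), and Cauchy's estimate bounds them. This proves the second result.

**Result 2.** *Suppose that $\varepsilon(z)$ is invertible for ${\rm Im}\,z\ge0$. By Result 1 this holds for every accessible conductor with $\Delta V\tau\le1/2$, at any interaction strength. For every waveform with $\|v\|_\infty<v_0$, the self-consistent problem has exactly one solution with $\|w\|_\infty\le2Bv_0$. This solution is causal and equals the sum of its characteristic potential series, whose term of order $k$ is bounded by*
$$2Bv_0\,(\|v\|_\infty/v_0)^k .$$
*The series for $I_\alpha-\sum_\beta C_{\alpha\beta}\dot v_\beta$ converges at the same geometric rate, uniformly in time.*

No restriction is placed on the spectrum of $v$. The result covers harmonic generation, mixing of incommensurate frequencies, and sudden pulses. Taking $\Delta V=0$ gives the expansion around equilibrium.

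For DC signals the same proof runs within the constant functions. It then needs only $\varepsilon(0)^{-1}$, so accessibility is not required. The radius can also be made independent of $K$. Let $p_0>0$ be the minimum of ${\rm Re}\,x^\dagger\Pi(0)x$ over unit vectors. If $x=\varepsilon(0)^{-1}Ky$, then $x=K[y-\Pi(0)x]$, so $x^\dagger[y-\Pi(0)x]\ge0$. This gives $|x|\le|y|/p_0$, and hence $\Lambda\le\sqrt N/p_0$. The identity $\varepsilon^{-1}=1-\varepsilon^{-1}K\Pi$ then bounds $B$ as well.

At a given stationary state obeying Eq. (1), the DC series therefore has a radius of convergence bounded below uniformly in $K$. It does not shrink to zero as one approaches charge neutrality.

### C. Resonant Tunneling Structures

As a check, consider the symmetric Breit–Wigner diode of Refs. [1,2] at $T=0$. It has one level $E_r$, with $\Gamma_1=\Gamma_2$ and $g_1=g_2=1/2$. Its transmission is $\mathcal T(E)=\Gamma_1^2/[(E-E_r)^2+\Gamma_1^2]$, and its density of states is $\mathcal D=\mathcal T/(\pi\Gamma_1)$.

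Apply static voltages $\pm V/2$ at equilibrium. Equation (6) gives $w=K\mathcal D'V^2/[8(1+K\mathcal D)]+O(V^4)$, with all functions taken at $E=0$. Inserting this in $I_1=\int_{-V/2-w}^{V/2-w}\mathcal T\,dE/2\pi$ gives
$$G_{1111}=\frac1{2\pi}\Big[\frac{\mathcal T''}{24}-\frac{K\mathcal D}{1+K\mathcal D}\frac{\mathcal T'^2}{8\mathcal T}\Big]\ \xrightarrow{K\to\infty}\ -\frac{\Gamma_1^2\,(3E_r^2+\Gamma_1^2)}{24\pi\,(E_r^2+\Gamma_1^2)^3}.\tag{29}$$
After a factor of two for spin, the limit is the third order conductance found in Ref. [2].

Two levels are enough to show that Eq. (1) is optimal up to its constant. Take
$$h=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad W_1=\begin{pmatrix}1\\1\end{pmatrix},\qquad W_2=\begin{pmatrix}1\\-1\end{pmatrix},\qquad V_1^0=-V_2^0=\mu .$$
Let $K$ be $K_0$ times the identity, and let all components of $g_1$, $g_2$ and $n_+$ equal $1/2$. Contact 1 feeds the level at $+1$, and contact 2 feeds the level at $-1$. The two occupations add to one, so $U^0=0$ is self-consistent. Here $\tau=2$, and hence $\Delta V\tau=4\mu$.

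By mirror symmetry, $x=(1,-1)$ is an eigenvector of $\Pi(z)$, with eigenvalue $\chi(z)/2$. Equation (10) gives
$$\chi(0)=-\frac2\pi\int\frac{(E+1)f(E-\mu)+(E-1)f(E+\mu)}{E^4+4}\,dE=\frac2\pi\int\frac{E+1}{E^4+4}\tanh\frac{E-\mu}{2T}\,dE .\tag{30}$$
At $T=0$ this becomes
$$\pi\chi(0)=\arctan\frac2{\mu^2}-\int_0^\mu\frac{4\,dE}{E^4+4}\le\arctan\frac2{\mu^2}-\mu+\frac{\mu^5}{20}.$$
For $\mu=9/8$ the right side is less than $1.01-1.125+0.091<0$.

On the positive imaginary axis $\chi$ is real and tends to zero. If $K_0>2/|\chi(0)|$, the function $1+K_0\chi(z)/2$ must therefore vanish somewhere on that axis. The conductor has a growing mode at $\Delta V\tau=9/2$. Thomas–Fermi screening, with its positive diagonal $\Pi$, cannot describe this instability.

Heating does not remove it. As $T\to\infty$, Eq. (30) gives $2T\chi(0)\to1-\mu/2$. So for any $\Delta V\tau>8$ the state is unstable at all sufficiently high temperatures, once $K_0$ is large enough. No condition of the form $e\Delta V\le c\,k_BT$ can replace Eq. (1).

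## IV. Summary

We have shown that a coherent conductor cannot develop a growing charge mode or reach a switching threshold while $e\Delta V\tau\le\hbar/2$. The condition involves only the bias and the stationary scattering matrix. The best universal constant lies between $1/2$ and $9/2$, and its exact value remains open.

For accessible conductors in this range, the gauge invariant and current conserving expansion exists at all orders and all frequencies, and it converges for arbitrary waveforms of small amplitude. This removes the restrictions of Ref. [2] to first order in frequency, to expansion around equilibrium, and to local screening. Unlike Ref. [8], which allows arbitrary static bias and finite-band leads, it requires no weak coupling.

The proofs assume Hartree interactions, wide-band contacts at a common temperature, ideal voltage sources and unretarded electrostatics. The radius (28) is a sufficient bound that we have not optimized. For AC signals it depends on the interaction through $B$ and $\Lambda$.
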